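\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sm}{\setminus}

\title{The Obstructions for the Rank-Width of Edge-Colored Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$\bF$-rank-width} is a width parameter for graphs whose edges are colored by elements of a field $\bF$. Kant\'e and Rao proved that the $\sigma$-symmetric graphs of $\bF$-rank-width at most $k$ are characterised by excluded \emph{pivot-minors}, or \emph{vertex-minors}, with at most $(6^{k+1}-1)/5$ vertices. We give a short proof of this theorem, with the same bound and over every field. It needs only a balanced edge of a tree and the dimension formula for two subspaces. In particular it avoids the lemma on titanic sets on which the earlier proofs rest. We then show, by a longer argument with the same tools, that the bound can be lowered to the polynomial $6\binom{k+5}{6}+1$.
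\end{abstract}

\section{Introduction}\label{sec:1}

\emph{Rank-width} \cite{OS06} measures how well a graph can be decomposed along cuts of small rank. It cannot increase when one passes to a \emph{vertex-minor} or a \emph{pivot-minor}, and Oum \cite{OUM05} showed that a minimal undirected graph of rank-width larger than $k$ has at most $(6^{k+1}-1)/5$ vertices. Kant\'e and Rao \cite{KR13} extended the parameter, the two relations and this bound to $\sigma$-symmetric graphs over a field, a class which encodes directed and edge-colored graphs. For undirected graphs and $k\geq 2$, Oum \cite{OUM23} later obtained the bound $(3.5\cdot 6^k-1)/5$.

All the proofs that we know follow the one given by Geelen, Gerards, Robertson and Whittle \cite{GGRW03} for the branch-width of matroids. Its core is a lemma on \emph{titanic} sets, which says that a decomposition can be rearranged, without increasing its width, so that a given titanic set of small cut-rank becomes a leaf. This lemma is proved by orienting the edges of the tree according to submodular inequalities and uncrossing to find a sink; see \cite{KO26} for a recent exposition. Kant\'e and Rao quote it from \cite{HO07}. To apply it, one shows that a one-vertex minor is highly connected, deduces that a set is titanic there, and then transfers the rearranged decomposition back to the graph by an argument on spans.

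We show that these steps can be replaced by a single inequality. Let $(A,B)$ be a cut of rank at most $k$ in a minimal graph. One of its sides, say $B$, cannot be decomposed with width $k$. We remove a vertex of $A$, decompose the smaller graph, and root the tree at an edge that is balanced \emph{with respect to $A$}. The restriction of this tree to $B$ must fail at some node. Submodularity at that node gives a cut of smaller rank, one side of which holds about a third of $A$ or more. Returning to the original graph costs a factor two, and repeating the step gives the bound. The factor two comes from an uncrossing argument of \cite{GGRW03,OUM05}, which we keep. Restricting a tree to $B$ also occurs in the proof of the titanic lemma, and Korhonen and Oum \cite{KO26} use a similar descent on cuts to find titanic sets. What is new is the choice of the root by counting, which makes that lemma unnecessary.

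We also shorten the linear algebra, by treating local complementation and pivoting together as changes of basis. This point of view comes from isotropic systems \cite{BOU87} and their extensions to other fields \cite{KAN12,OUM12}.

Section \ref{sec:2} contains the definitions. Section \ref{sec:3} is the complete proof of the theorem of Kant\'e and Rao, and uses no outside result. The polynomial bound, which we have not found in the literature even for undirected graphs, is proved in Section \ref{sec:4}; it is not needed for Section \ref{sec:3}. Section \ref{sec:5} lists two questions.

\section{Preliminaries}\label{sec:2}

We write $x$ for $\{x\}$ when no confusion can arise, and $\langle S\rangle$ for the linear span of $S$. We fix a field $\bF$, finite or not, and a \emph{sesqui-morphism} $\sigma$, that is, an involution of $\bF$ such that $a\mapsto\sigma(a)/\sigma(1)$ is a field automorphism. An element $\lambda\in\bF^*$ is \emph{$\sigma$-compatible} if $\sigma(\lambda)=\lambda\sigma(1)^2$.

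A \emph{$\sigma$-symmetric $\bF^*$-graph}, or simply a \emph{graph}, $G$ on a finite set $V$ is given by a $(V,V)$-matrix $M$ over $\bF$ with zero diagonal and with $M[v,u]=\sigma(M[u,v])$. Its edges are the pairs $uv$ with $M[u,v]\neq0$. Induced subgraphs correspond to principal submatrices, and $G-x$ is the subgraph induced on $V\sm x$.

\subsection{Rank-Width}

The \emph{cut-rank} of $X\subseteq V$ is $\rho_G(X):=\rk M[V\sm X,X]$. We have $\rho_G(X)=\rho_G(V\sm X)$, because rank is unchanged by transposing, by applying a field automorphism and by multiplying by $\sigma(1)$.

\begin{defn}[$\bF$-rank-width]
A \emph{layout} of $V$ is a tree of maximum degree at most $3$ whose leaves are the elements of $V$. Each edge splits $V$ into two \emph{sides}, and the \emph{width} of the layout is the largest cut-rank of a side. The \emph{$\bF$-rank-width}, or \emph{rank-width}, of $G$ is the least width of a layout of $V$. It is $0$ if $|V|\leq1$.
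\end{defn}

We always suppress the nodes of degree $2$ in a layout. A \emph{rooted layout} of a non-empty set $B\subseteq V$ is a rooted binary tree with leaf set $B$, and its \emph{clusters} are the sets of leaves below its nodes. We \emph{root} a layout at an edge by subdividing that edge. A rooted layout can be \emph{restricted} to any non-empty $B'\subseteq B$, by discarding the nodes with no element of $B'$ below them and suppressing those left with one child. The new clusters are the non-empty intersections of the old ones with $B'$.

A set is \emph{$k$-branched} in $G$ if it is empty or has a rooted layout whose clusters all have cut-rank at most $k$ in $G$. Thus $G$ has rank-width at most $k$ if and only if $V$ is $k$-branched. The union of two disjoint $k$-branched sets is $k$-branched as soon as its cut-rank is at most $k$.

\subsection{Vertex-Minor and Pivot-Minor}

Both operations below are from \cite{KR13}. Each produces a matrix $M'$ whose diagonal is set to zero.

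\begin{defn}[Local complementation]
For a vertex $x$ and a $\sigma$-compatible $\lambda$, the graph $G*(x,\lambda)$ is given by $M'[z,t]:=M[z,t]+\lambda M[z,x]M[x,t]$ for $z\neq t$.
\end{defn}

\begin{defn}[Pivot-complementation]\label{def:pivot}
For an edge $xy$, put $p:=M[y,x]$ and $q:=M[x,y]$. The graph $G\wedge xy$ is given, for distinct $z,t\notin\{x,y\}$, by
\[
M'[z,t]:=M[z,t]-M[z,x]M[y,t]/p-M[z,y]M[x,t]/q,
\]
\begin{align*}
M'[x,t]&:=M[y,t]/p, & M'[z,y]&:=M[z,x]/p, & M'[x,y]&:=-1/p,\\
M'[y,t]&:=\sigma(1)M[x,t]/q, & M'[z,x]&:=\sigma(1)M[z,y]/q, & M'[y,x]&:=-\sigma(1)^2/q.
\end{align*}
\end{defn}

In both cases $M'$ is $\sigma$-symmetric, since $\sigma$ is additive, $\sigma(\lambda ab)=\lambda\sigma(a)\sigma(b)$ and $\sigma(ab/c)=\sigma(a)\sigma(b)/\sigma(c)$. A \emph{$\sigma$-vertex-minor} (resp.\ \emph{pivot-minor}) of $G$ is an induced subgraph of a graph reached from $G$ by local complementations (resp.\ pivot-complementations). These relations are transitive, as each operation commutes with the deletion of vertices other than those at which it is applied.

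\section{Excluded Pivot-Minors and Vertex-Minors}\label{sec:3}

This section is devoted to the following theorem.

\begin{thm}[\cite{KR13}]\label{thm:main}
Let $k\geq1$.
\begin{enumerate}
\item[(i)] There is a set $\mathcal C_k$ of $\sigma$-symmetric $\bF^*$-graphs, each with at most $(6^{k+1}-1)/5$ vertices, such that a $\sigma$-symmetric $\bF^*$-graph has $\bF$-rank-width at most $k$ if and only if none of its pivot-minors is isomorphic to a member of $\mathcal C_k$.
\item[(ii)] If $\bF^*$ has a $\sigma$-compatible element, the same holds for $\sigma$-vertex-minors, with a set $\mathcal C'_k$.
\end{enumerate}
\end{thm}

We prove both parts at once. We fix $k\geq1$, and \emph{minor} means pivot-minor in case (i) and $\sigma$-vertex-minor in case (ii). An \emph{obstruction} is a graph of rank-width larger than $k$ all of whose minors with fewer vertices have rank-width at most $k$.

\subsection{Cut-Rank as a Dimension}

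For a vertex $v$ of a graph $G$, let $e_v\in\bF^V$ be the unit vector at $v$ and let $m_v$ be the column of $M$ indexed by $v$. Put $U_X:=\langle e_v,m_v : v\in X\rangle$. Factoring out the unit vectors gives
\begin{equation}\label{eq:dim}
\dim U_X=|X|+\rho_G(X),\qquad
\dim(U_X+\langle e_x\rangle)=|X|+1+\rho_{G-x}(X)\quad(x\notin X).
\end{equation}

\begin{lem}\label{lem:basis}
Let $G'$ be $G*(x,\lambda)$ or $G\wedge xy$. Then $\rho_{G'}=\rho_G$, and there is a vector $b$ with $\langle e_x,b\rangle=U_x$ such that $\dim(U_X+\langle b\rangle)=|X|+1+\rho_{G'-x}(X)$ for all $X\subseteq V\sm x$.
\end{lem}

\begin{proof}
Let primes refer to $G'$. By \eqref{eq:dim} applied to $G'$, it is enough to find a vector $b$ with $\langle e_x,b\rangle=U_x$ and an invertible linear map $\varphi$ of $\bF^V$ with $\varphi(b)=e_x$ and $\varphi(U_v)=U'_v$ for all $v$.

For $G*(x,\lambda)$, take $b:=e_x-\lambda m_x$. Let $\varphi$ send $e_x$ to $e_x+\lambda m_x$ and fix the other unit vectors. It fixes $m_x=m'_x$, so it is invertible, $\varphi(b)=e_x$ and $\varphi(U_x)=U'_x$. For $t\neq x$, the vector $\varphi(m_t)=m_t+\lambda M[x,t]m_x$ equals $m'_t$ modulo $e_t$.

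For $G\wedge xy$, take $b:=m_x$ and define $\varphi$ by
\[
\varphi(u)_x:=u_y/p,\qquad \varphi(u)_y:=\sigma(1)u_x/q,\qquad
\varphi(u)_z:=u_z-M[z,x]u_y/p-M[z,y]u_x/q
\]
for $z\notin\{x,y\}$. Its kernel is zero. Comparing with Definition \ref{def:pivot}, we read off
\[
\varphi(m_x)=e_x,\qquad \varphi(e_x)=-m'_x/\sigma(1),\qquad
\varphi(m_y)=\sigma(1)e_y,\qquad \varphi(e_y)=-m'_y,
\]
and, for $t\notin\{x,y\}$, that $\varphi(e_t)=e_t$ and that $\varphi(m_t)$ equals $m'_t$ modulo $e_t$.
\end{proof}

Deleting vertices does not increase rank-width, as one sees by restricting a layout. By Lemma \ref{lem:basis}, neither does taking a minor.

From now on $G$ is an obstruction, and $\rho:=\rho_G$. The graph $G$ is \emph{connected}, meaning that $\rho(X)>0$ whenever $\emptyset\neq X\neq V$. Otherwise there is no edge between $X$ and $V\sm X$, so optimal layouts of the two induced subgraphs show that both sets, and hence $V$, are $k$-branched in $G$.

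Every vertex $x$ therefore has a neighbor $y$. We let $G'$ be $G\wedge xy$ in case (i) and $G*(x,\lambda)$ in case (ii), and we call $H_1:=G-x$ and $H_2:=G'-x$ the \emph{reductions at $x$}. Both have rank-width at most $k$. We write $\rho_1$ and $\rho_2$ for their cut-rank functions. The next two inequalities are known \cite{KR13,OUM05,OUM23}.

\begin{lem}
For all $X,Y\subseteq V\sm x$ and $i\in\{1,2\}$,
\begin{align}
\rho(X\cap Y)+\rho_i(X\cup Y)&\leq\rho_i(X)+\rho(Y),\label{eq:mixed}\\
\rho(X\cap Y)+\rho(X\cup Y\cup x)&\leq\rho_1(X)+\rho_2(Y)+1.\label{eq:cross}
\end{align}
\end{lem}

\begin{proof}
Let $b_1:=e_x$ and let $b_2$ be the vector of Lemma \ref{lem:basis}. Apply $\dim(S\cap T)+\dim(S+T)=\dim S+\dim T$ to $S=U_X+\langle b_i\rangle$ and $T=U_Y$, and then to $S=U_X+\langle b_1\rangle$ and $T=U_Y+\langle b_2\rangle$. The intersection contains $U_{X\cap Y}$ both times, and the sums are $U_{X\cup Y}+\langle b_i\rangle$ and $U_{X\cup Y\cup x}$.
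\end{proof}

\subsection{Size of the Obstructions}

An \emph{$(\ell,s)$-cut} of a graph is a bipartition of its vertex set with cut-rank at most $\ell$ and with more than $s$ vertices in each part. The first lemma is the uncrossing argument of \cite{GGRW03,OUM05}; see also \cite{GEE25}.

\begin{lem}\label{lem:half}
If both reductions at $x$ have an $(\ell,2s)$-cut, then $G$ has an $(\ell,s)$-cut.
\end{lem}

\begin{proof}
Let $(X_1,X_2)$ and $(Y_1,Y_2)$ be the two cuts. By \eqref{eq:cross} and the symmetry of $\rho$,
\[
\rho(X_1\cap Y_1)+\rho(X_2\cap Y_2)\leq2\ell+1,\qquad
\rho(X_1\cap Y_2)+\rho(X_2\cap Y_1)\leq2\ell+1.
\]
Take from each sum a set of cut-rank at most $\ell$. The union of these two sets is one of $X_1,X_2,Y_1,Y_2$. So one of them has more than $s$ elements, and it misses more than $2s$ vertices.
\end{proof}

The second lemma is the usual way of finding a balanced edge in a tree.

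\begin{lem}\label{lem:edge}
Let each subset of a finite set $E$, with $|E|\geq2$, be declared \emph{light} or \emph{heavy}, so that $E$ is not a union of three or fewer light sets. Then every layout of $E$ has an edge with sides $X,Y$ such that $X$ is heavy, and $Y$ is heavy unless $|X|=1$.
\end{lem}

\begin{proof}
Every edge has a heavy side. Let $X$ be an inclusion-minimal heavy side. If $|X|>1$, then $X$ is the union of two light sides, so its complement is heavy.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:descent}
\leavevmode
\begin{enumerate}
\item[(a)] If $s\geq1$ and $|V|>6s+1$, then $G$ has a $(k,s)$-cut.
\item[(b)] If $s\geq0$, $\ell\leq k$ and $G$ has an $(\ell,6s+1)$-cut, then $G$ has an $(\ell-1,s)$-cut.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take any vertex $x$, and declare a subset of $V\sm x$ light if it has at most $2s$ elements. Singletons are light, so Lemma \ref{lem:edge} gives a $(k,2s)$-cut in each reduction at $x$. Lemma \ref{lem:half} concludes.

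(b) Let $(A,B)$ be the given cut. Since $V$ is not $k$-branched, we may assume that $B$ is not. Take $x\in A$, and declare a subset of $V\sm x$ light if it contains at most $2s$ elements of $A$. As $|A\sm x|>6s$, Lemma \ref{lem:edge} applies. For $i\in\{1,2\}$, take a layout of $H_i$ of width at most $k$ and root it at the edge given by that lemma. Then every cluster, other than $V\sm x$ and the singletons, is disjoint from a heavy set.

Restrict this rooted layout to $B$. As $B$ is not $k$-branched, one of the original clusters $W$ satisfies $\rho(W\cap B)>k$. It is not $V\sm x$, because $\rho(B)\leq k$, and it is not a singleton, because $k\geq1$. So $W\cup B$ misses more than $2s$ elements of $A\sm x$. Moreover $|W\cup B|>2s$, and by \eqref{eq:mixed}
\[
\rho_i(W\cup B)\leq\rho_i(W)+\rho(B)-\rho(W\cap B)\leq k+\ell-(k+1)=\ell-1.
\]
Thus both reductions at $x$ have an $(\ell-1,2s)$-cut, and Lemma \ref{lem:half} concludes again.
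\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take one obstruction from each isomorphism class. A graph of rank-width at most $k$ has no obstruction as a minor. In a graph of larger rank-width, a smallest minor of rank-width larger than $k$ is an obstruction. It remains to bound the size of an obstruction $G$.

Let $g(\ell):=(6^\ell-1)/5$, so that $g(0)=0$ and $g(\ell)=6g(\ell-1)+1$. If $|V|>g(k+1)$, then $G$ has a $(k,g(k))$-cut by Proposition \ref{prop:descent}(a). Applying part (b) $k$ times gives a $(0,0)$-cut, which is impossible since $G$ is connected.
\end{proof}

\section{A Polynomial Bound}\label{sec:4}

In Proposition \ref{prop:descent}(b) we removed one arbitrary vertex of $A$. By using the reductions at all vertices of $A$, we can replace the $k$ rounds of descent by one dimension count.

\begin{thm}\label{thm:poly}
Every obstruction has at most $6\binom{k+5}{6}+1$ vertices. Hence Theorem \ref{thm:main} holds with this bound.
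\end{thm}

For $k=1,2,3,4$ this gives $7$, $43$, $169$, $505$ in place of $7$, $43$, $259$, $1555$. The count is in the spirit of the cut-covering lemma of Kratsch and Wahlstr\"om \cite{KW20}, and the use of generic vectors goes back to Lov\'asz \cite{LOV77}. We need one classical result.

\begin{thm}[{Rado \cite{RAD42}; see \cite[Section 11.2]{OXL11}}]\label{thm:rado}
Let $(S_v)_{v\in A}$ be a finite family of finite non-empty sets of vectors. The maximum of $\dim\langle d_v:v\in A\rangle$ over all choices $d_v\in S_v$ equals $\min_{Z\subseteq A}\big(\dim\langle\bigcup_{v\in Z}S_v\rangle+|A\sm Z|\big)$.
\end{thm}

We keep the notation of Section \ref{sec:3}. By \eqref{eq:dim}, $\rho$ is submodular. Taking complements in \eqref{eq:mixed} gives, for $x\notin X$ and $x\in Z$,
\begin{equation}\label{eq:dual}
\rho(X\cup Z)+\rho_i(X\cap Z)\leq\rho_i(X)+\rho(Z).
\end{equation}
We begin with a standard uncrossing (compare \cite[Section 5]{GEE25}).

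\begin{lem}\label{lem:glue}
The set $V$ is not the union of two $k$-branched sets.
\end{lem}

\begin{proof}
Suppose that $V=C\cup D$ with $C$ and $D$ $k$-branched. Choose a bipartition $(S,T)$ of $V$ with $S\subseteq C$, $T\subseteq D$ and $\rho(S)$ minimum. Every $W\subseteq C$ satisfies $\rho(W\cup S)\geq\rho(S)$, and hence $\rho(W\cap S)\leq\rho(W)$. By restriction $S$ is $k$-branched. The same holds for $T$, and then for $V$, a contradiction.
\end{proof}

In the next three lemmas, $(A,B)$ is a bipartition of $V$ such that $\rho(A)\leq k$ and no $k$-branched set contains $B$. For $R\subseteq A$ we let
\[
\kappa(R):=\min\{\rho(Z): R\subseteq Z\subseteq A\}.
\]
Given $x\in A$, a set $P\subseteq A\sm x$ is \emph{$i$-free} if $\rho_i(P)<\kappa(P\cup x)$, and it \emph{spans} $x$ if $\kappa(P\cup x)=\kappa(P)$.

\begin{lem}\label{lem:three}
For $x\in A$ and $i\in\{1,2\}$, the set $A\sm x$ is the union of three $i$-free sets, not necessarily distinct.
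\end{lem}

\begin{proof}
Suppose not, and declare $W\subseteq V\sm x$ light if $W\cap A$ is contained in an $i$-free set. The empty set is $i$-free since $G$ is connected, so every heavy set meets $A$. Root a layout of $H_i$ of width at most $k$ at the edge given by Lemma \ref{lem:edge}, with sides $X$ and $Y$. Choose $Z_X$ of least cut-rank subject to $(X\cap A)\cup x\subseteq Z_X\subseteq A$.

Let $W\subseteq Y$ be a cluster and put $W':=V\sm(W\cup x)$. The set $P:=W'\cap Z_X$ contains $X\cap A$, so it is not $i$-free, and $\rho_i(P)\geq\kappa(P\cup x)\geq\rho(Z_X)$. By \eqref{eq:dual},
\[
\rho(W\sm Z_X)=\rho(W'\cup Z_X)\leq\rho_i(W')\leq k.
\]
Thus $Y\sm Z_X$ is $k$-branched. It cannot contain $B$, so $X$ meets $B$ as well as $A$. Then $|X|>1$ and $Y$ is heavy. Defining $Z_Y$ in the same way, we find that $X\sm Z_Y$ is $k$-branched too.

The union of these two disjoint sets is $V\sm(Z_X\cap Z_Y)$. As $Z_X\cup Z_Y=A$, its cut-rank is at most $\rho(Z_X)+\rho(Z_Y)-\rho(A)\leq\rho(A)\leq k$. It is therefore a $k$-branched set containing $B$, a contradiction.
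\end{proof}

\begin{lem}\label{lem:six}
For $x\in A$, the set $A\sm x$ is the union of six sets none of which spans $x$.
\end{lem}

\begin{proof}
We first observe that if a subset $R$ of an $i$-free set $P$ spans $x$, then there is a set $P'$ with $R\subseteq P'\subseteq P$ and $\rho_i(P')<\kappa(R)$. Indeed, take $R\cup x\subseteq Z\subseteq A$ with $\rho(Z)=\kappa(R)$. Since $\rho(P\cup Z)>\rho_i(P)$, inequality \eqref{eq:dual} shows that $P':=P\cap Z$ will do.

Now let $P$ be $1$-free and let $Q$ be $2$-free. Then $P\cap Q$ does not span $x$. Otherwise the observation gives a set $P'$ for $R=P\cap Q$, and by \eqref{eq:cross}
\[
\kappa(R)+\kappa(Q\cup x)\leq\rho(P'\cap Q)+\rho(P'\cup Q\cup x)
\leq\rho_1(P')+\rho_2(Q)+1<\kappa(R)+\kappa(Q\cup x).
\]
Next, $P\sm Q$ and $Q\sm P$ do not both span $x$. Otherwise the observation gives sets $P'\subseteq P$ and $Q'\subseteq Q$ for them, and \eqref{eq:cross}, applied to $P'$ and $V\sm(Q'\cup x)$, yields
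\begin{align*}
\kappa(P\sm Q)+\kappa(Q\sm P)&\leq\rho(P'\sm Q')+\rho(Q'\sm P')\\
&\leq\rho_1(P')+\rho_2(Q')+1<\kappa(P\sm Q)+\kappa(Q\sm P).
\end{align*}

By Lemma \ref{lem:three}, write $A\sm x=P_1\cup P_2\cup P_3=Q_1\cup Q_2\cup Q_3$, where each $P_h$ is $1$-free and each $Q_j$ is $2$-free. If for every $h$ there is a $j$ such that $P_h\sm Q_j$ does not span $x$, we split each $P_h$ into this set and $P_h\cap Q_j$. If not, there is an $h$ such that no $Q_j\sm P_h$ spans $x$, and we split each $Q_j$ into $Q_j\sm P_h$ and $Q_j\cap P_h$.
\end{proof}

\begin{lem}\label{lem:rep}
There are an extension field $\bK$ of $\bF$ and vectors $p_v\in\bK^k$, for $v\in A$, such that $\dim\langle p_v:v\in R\rangle=\kappa(R)$ for every $R\subseteq A$.
\end{lem}

\begin{proof}
Let $\bK:=\bF(t_v:v\in A)$ with independent indeterminates $t_v$, and take all spans over $\bK$. Put $c_v:=m_v+t_ve_v$ and $C:=\langle c_v:v\in A\rangle$. We claim that
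\[
\dim(U_R+C)=\min_{Z\subseteq A}\big(\dim U_{R\cup Z}+|A\sm Z|\big)=|A|+\kappa(R).
\]
The second equality follows from \eqref{eq:dim}, as we may take $Z\supseteq R$. In the first, $\leq$ holds because $c_v\in U_v$. By Theorem \ref{thm:rado}, applied modulo $U_R$, there are $d_v\in\{e_v,m_v\}$ such that $U_R+\langle d_v:v\in A\rangle$ has dimension equal to the minimum. Take a non-zero minor of that order in the matrix formed by the generators of $U_R$ and the $d_v$. When the columns $d_v$ are replaced by the $c_v$, it becomes a polynomial in the $t_v$ that has the old minor as a coefficient. It thus stays non-zero, which proves the claim.

Taking $R=\emptyset$ gives $\dim C=|A|$. Let $p_v$ be the class of $e_v$ in $U_A/C$, a space of dimension $\kappa(A)\leq k$. The vectors $p_v$ with $v\in R$ span $(U_R+C)/C$, which has dimension $\kappa(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
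Let $s:=\binom{k+5}{6}$ and suppose that $|V|>6s+1$. By Proposition \ref{prop:descent}(a), $G$ has a $(k,s)$-cut $(A,B)$. By Lemma \ref{lem:glue} we may assume that no $k$-branched set contains $B$. Take the vectors of Lemma \ref{lem:rep}.

Let $x\in A$. For each of the six sets $R$ of Lemma \ref{lem:six}, some linear form on $\bK^k$ vanishes at all $p_v$ with $v\in R$ but not at $p_x$. The product $f_x$ of these six forms is non-zero at $p_x$ and vanishes at $p_v$ for every $v\in A\sm x$. The polynomials $f_x$ are therefore linearly independent. They lie in the space of homogeneous polynomials of degree $6$ in $k$ variables, which has dimension $s$. Hence $|A|\leq s$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:5}

The bound of Kant\'e and Rao follows from two rank inequalities and a suitable choice of root, and the true size of the obstructions is $O(k^6)$ over every field. We have no reason to think that the exponent $6$ is optimal, and we leave its best value as a question. Beyond the rank inequalities, the matrix is needed in Section \ref{sec:4} only for Lemma \ref{lem:rep}. It would be interesting to know whether the excluded minors for the branch-width of arbitrary matroids, for which that lemma is not available, also have polynomial size.

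\end{document}
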